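# Triples in the Shilov boundary of a tube type domain: a short proof of the classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clerc and Neeb classified the orbits of triples in the Shilov boundary of a bounded symmetric domain of tube type. We give a short proof of their theorem. In a suitable Cayley chart every triple has the form $(0,a,b)$, with $a$ and $b$ in the closed symmetric cone, and two such elements can be diagonalized simultaneously. The normal forms are separated by Hua's identity and a continuity argument.

*Keywords:* tube type domain, Shilov boundary, euclidean Jordan algebra, Maslov index.
*MSC:* 32M15, 17C20, 53D12.

## Introduction

Let $\mathcal D$ be an irreducible bounded symmetric domain of tube type and rank $r$, with Shilov boundary $S$, and put $G=\operatorname{Aut}(\mathcal D)_0$. A Jordan frame determines an $r$-dimensional torus $T\subseteq S$. Clerc and Neeb proved that every $G$-orbit in $S^3$ meets $T^3$ ([CN06, Th. III.1]). They also proved that each orbit contains exactly one member of an explicit list of *standard triples*, indexed by the integer sequences $0\le n_1\le\dots\le n_5\le r$ ([CN06, Th. V.4]). The purpose of this paper is to derive both statements directly from the basic theory of euclidean Jordan algebras.

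The case of three Lagrangian subspaces was known earlier ([KS90, p. 492]), and pairwise transversal triples were studied in [CØ01]. The survey [Cl09] describes the background. The difficulty lies in the non-transversal triples. The argument of [CN06], the only one we know for general $\mathcal D$, characterizes transversality by the faces of $\overline{\mathcal D}$, uses a normal form for transversal pairs, and then runs an induction on $r$ with three cases. To distinguish the standard triples, it relies on the extension of the Maslov index to non-transversal triples constructed in [Cl04].

Our main observation is that one Cayley transform handles all triples at once. We place the point at infinity close to the first point of the triple, instead of at that point. All three points are then finite, and the first lies below the other two for the order defined by the symmetric cone. It remains to diagonalize two positive semidefinite elements, which is done by normalizing their sum. No induction, case distinction or boundary structure theory is needed. The required invariants are also constructed and proved invariant here, so the existence of the generalized Maslov index is not assumed.

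Several ingredients have a history. Simultaneous diagonalization of two semidefinite matrices is classical ([Ne61]), and Lemma II.2 is its Jordan version. Small rotations are a familiar way of removing non-transversality in Maslov index theory ([CLM94]). The rank of $P(x-y)$ as an invariant of pairs amounts to the transversality index of [CK07, §4]. Expressing the Maslov index through angles, as in Section IV, goes back to Souriau [So76]; see [CLM94] for Lagrangians and [CK07] for tube type domains. What we add is the reduction in Lemma II.1, and the resulting short route through the whole classification.

Section I lists the textbook facts we use. Section II moves a triple into the torus. Sections III and IV construct five invariants, and Section V completes the classification. Section VI, on which the proof does not depend, identifies our invariants with those of [CN06].

## I. Tube type domains and their automorphisms

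In this section we fix notation and state the standard results on which the proof rests. They are taken from [FK94]; most are also summarized in [CK07, §§2–3]. The domain $\mathcal D$ is irreducible, except in Remark V.3.

**I.1. The Jordan algebra.** We realize $\mathcal D$ as the open unit ball for the spectral norm in $V=E_{\mathbb C}$, where $E$ is a simple euclidean Jordan algebra of rank $r$. We write $e$ for its unit, $\det$ for its determinant, and
$$\langle a,b\rangle=\operatorname{tr}(ab),\qquad L(a)b=ab,\qquad P(a)=2L(a)^2-L(a^2).$$
The operators $L(a)$, $a\in E$, are symmetric.

Every $a\in E$ can be written $a=\sum\lambda_jf_j$ with real $\lambda_j$ and a Jordan frame $(f_1,\dots,f_r)$. The elements with all $\lambda_j\ge0$ form a closed convex cone $E_+$, with interior $\Omega$. For $a,b\in E_+$ we have $\langle a,b\rangle\ge0$, and $L(a)$ is positive semidefinite ([FK94, §§III.1–2]).

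For an idempotent $c$, the eigenspaces $E(c,1)$ and $E(c,0)$ of $L(c)$ are euclidean Jordan algebras with units $c$ and $e-c$. A Jordan frame of the first together with one of the second is a Jordan frame of $E$. The group $\operatorname{Aut}(E)_0$ is transitive on ordered Jordan frames ([FK94, §§IV.1–2]).

**I.2. The torus.** The Shilov boundary $S$ consists of the elements $\sum\xi_jf_j$, where $(f_j)$ is a Jordan frame and all $\xi_j$ lie in the unit circle $\mathbb T$ ([FK94, Prop. X.2.3, Th. X.4.6]). We fix a frame $(c_1,\dots,c_r)$ and put
$$T=\Big\{\sum_j\xi_jc_j:\ \xi_j\in\mathbb T\Big\}.$$
Starting with a frame of tripotents of the Jordan triple $V$, as in [CN06], is no more general. Such a frame is a Jordan frame of the euclidean Jordan algebra whose unit is its sum ([Lo77, §3]).

The frame defines the Peirce decomposition $V=\bigoplus_{i\le j}V_{ij}$. Here $V_{ii}=\mathbb Cc_i$, and the $V_{ij}$ with $i<j$ have a common dimension $d$. The operator $P(\sum z_kc_k)$ acts on $V_{ij}$ as the scalar $z_iz_j$ ([FK94, §IV.2]).

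**I.3. The group.** Each element of the connected group $G$ extends holomorphically to a neighbourhood of $\overline{\mathcal D}$, and $G$ acts continuously on $S$. The stabilizer $K$ of $0$ is linear, is transitive on $S$, and contains $\operatorname{Aut}(E)_0$ and the scalars in $\mathbb T$. Each $k\in K$ multiplies $\det$ by a constant.

The Cayley transform
$$p(w)=(w-ie)(w+ie)^{-1}=e-2i(w+ie)^{-1}$$
maps $E+i\Omega$ biholomorphically onto $\mathcal D$, and maps $E$ into $S$. For every Jordan frame $(f_j)$,
$$p\Big(-\sum_j\cot\frac{\theta_j}2\,f_j\Big)=\sum_j\mathrm e^{i\theta_j}f_j,\qquad 0<\theta_j<2\pi. \tag{1.1}$$

Let $H$ be the identity component of the linear automorphism group of $\Omega$. It contains $\operatorname{Aut}(E)_0$ and the operators $P(y)$, $y\in\Omega$. The group $p^{-1}Gp$ is generated by $H$, the translations $t_u(w)=w+u$ with $u\in E$, and the inversion $s(w)=-w^{-1}$ ([FK94, §§X.3–5]). If $h$ is a translation $t_u$ or an element of $H$, continuity shows that $php^{-1}\in G$ sends $p(a)$ to $p(ha)$ for all $a\in E$.

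**I.4. Two identities.** Let ${}^t$ denote transposition for the bilinear form $\operatorname{tr}(zw)$ on $V$. For $h\in H$ we have $P(hz)=hP(z)h^t$. For invertible $z,w$ we have $s'(z)=P(z)^{-1}$ and *Hua's identity*
$$P(z^{-1}-w^{-1})=P(z)^{-1}P(z-w)P(w)^{-1}$$
([FK94, Props. II.3.3, III.5.2, Lemma X.4.4]).

## II. Moving a triple into the torus

In this section we prove that every orbit in $S^3$ meets $T^3$. Bringing the three points into an arbitrary Cayley chart would not suffice, since two symmetric matrices need not be simultaneously diagonalizable by congruence. The first lemma chooses a chart in which this obstruction disappears.

**Lemma II.1.** *Every triple in $S$ is $G$-conjugate to a triple $(p(0),p(a),p(b))$ with $a,b\in E_+$.*

**Proof.** Let $(x_1,x_2,x_3)\in S^3$. Applying an element of $K$, we may assume that $x_1=e$. Write each point in a Jordan frame of its own:
$$x_k=\sum_j\mathrm e^{i\theta_{kj}}f_{kj},\qquad 0\le\theta_{kj}<2\pi .$$
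Choose $\varepsilon>0$ such that $\theta_{kj}+\varepsilon<2\pi$ for all $k,j$. By (1.1), the rotation $\mathrm e^{i\varepsilon}\in K$ sends $x_k$ to $p(u_k)$, where
$$u_k=-\sum_j\cot\frac{\theta_{kj}+\varepsilon}2\,f_{kj},\qquad\text{in particular}\qquad u_1=-\cot\frac\varepsilon2\;e .$$
The eigenvalues of $u_k-u_1$ are the numbers $\cot\frac\varepsilon2-\cot\frac{\theta_{kj}+\varepsilon}2$. They are non-negative because $\cot$ decreases on $(0,\pi)$. Translation by $-u_1$ now gives the assertion, with $a=u_2-u_1$ and $b=u_3-u_1$. ∎

**Lemma II.2.** *For $a,b\in E_+$ there exists $h\in H$ with $ha,hb\in\sum_j\mathbb Rc_j$.*

**Proof.** Write $a+b=\sum\lambda_jf_j$ with $\lambda_j\ge0$, and put
$$y=\sum_{\lambda_j>0}\lambda_j^{-1/2}f_j+\sum_{\lambda_j=0}f_j\in\Omega .$$
After applying $P(y)\in H$, we may assume that $c:=a+b$ is an idempotent.

Let $c'=e-c$. The non-negative numbers $\langle a,c'\rangle$ and $\langle b,c'\rangle$ add up to $\langle c,c'\rangle=0$. Hence
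$$\langle L(a)c',c'\rangle=\langle a,c'\rangle=0 .$$
As $L(a)$ is positive semidefinite, this forces $ac'=0$, that is, $a\in E(c,1)$.

Diagonalize $a$ in a Jordan frame of $E(c,1)$, and adjoin a frame of $E(c,0)$. In the resulting frame of $E$ both $a$ and $c$ are diagonal, hence so is $b=c-a$. An element of $\operatorname{Aut}(E)_0\subseteq H$ carries this frame to $(c_1,\dots,c_r)$. ∎

**Theorem II.3.** *Every $G$-orbit in $S^3$ meets $T^3$.*

**Proof.** By the two lemmas, each orbit contains a triple $(p(0),p(ha),p(hb))$ with $ha,hb\in\sum\mathbb Rc_j$. It lies in $T^3$ by (1.1). ∎

## III. Rank invariants

In this section we construct invariants which detect the coincidences among the coordinates of a triple in $T$. For $x,y\in S$ put
$$W(x,y)=P(x-y)V .$$

**Lemma III.1.** *For $g\in G$ and $x,y\in S$ we have $W(gx,gy)=g'(x)\,W(x,y)$.*

**Proof.** Consider the birational maps $g$ of $V$ which satisfy the rational identity
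$$P(gz-gw)=g'(z)\,P(z-w)\,g'(w)^t. \tag{3.1}$$
By the chain rule they form a group. This group contains all complex translations and all non-zero scalars, and by I.4 it contains $H$ and $s$. It therefore contains $p$, and hence $G$ by I.3.

For $g\in G$, both $g$ and $g^{-1}$ are holomorphic near $\overline{\mathcal D}$. Thus (3.1) holds at $(x,y)$, and $g'(x)$, $g'(y)$ are invertible. Taking images proves the lemma. ∎

**III.2. The invariants $\rho$ and $\sigma$.** For $J\subseteq\{1,\dots,r\}$, let $V_J$ be the sum of the $V_{ij}$ with $i,j\in J$. Then
$$V_J\cap V_{J'}=V_{J\cap J'},\qquad \dim V_J=\delta(|J|),\qquad\text{where }\ \delta(k)=k+\tfrac d2k(k-1).$$
The function $\delta$ is strictly increasing on $\{0,\dots,r\}$.

For $x=\sum\xi_jc_j$ and $y=\sum\eta_jc_j$ in $T$, put $J(x,y)=\{j:\xi_j\ne\eta_j\}$. By I.2 we have $W(x,y)=V_{J(x,y)}$. In view of Theorem II.3 and Lemma III.1, the equations
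$$\dim W(x,y)=\delta\big(\rho(x,y)\big),\qquad \dim\big(W(x,y)\cap W(x,z)\big)=\delta\big(\sigma(x,y,z)\big)$$
therefore define $G$-invariant functions $\rho$ on $S^2$ and $\sigma$ on $S^3$, with values in $\{0,\dots,r\}$. On the torus they are given by
$$\rho(x,y)=|J(x,y)|,\qquad \sigma(x,y,z)=|J(x,y)\cap J(x,z)|. \tag{3.2}$$

## IV. The Maslov index

The remaining invariant has to detect orientations. For $\xi,\eta,\zeta\in\mathbb T$, let $o(\xi,\eta,\zeta)$ be $0$ if two of the points coincide. Otherwise let it be $1$ or $-1$ according as the points are in counterclockwise or clockwise order.

**IV.1. The angles of a pair.** For $x,y\in S$ consider the monic polynomial of degree $r$
$$q_{x,y}(\lambda)=\det(\lambda x-y)/\det x .$$
It does not change when an element of $K$ is applied to $(x,y)$. The group $K$ moves every pair into $T^2$: first send $x$ to $e$, then use $\operatorname{Aut}(E)_0$. For $x=\sum\xi_jc_j$ and $y=\sum\eta_jc_j$ in $T$, the roots of $q_{x,y}$ are the quotients $\eta_j/\xi_j$.

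Consequently, for all $x,y\in S$, the roots $\lambda_1,\dots,\lambda_r$ of $q_{x,y}$ lie in $\mathbb T$, their product is $\det y/\det x$, and exactly $\rho(x,y)$ of them differ from $1$.

Define $\psi:\mathbb T\to\mathbb R$ by $\psi(1)=0$ and $\psi(\mathrm e^{i\theta})=1-\theta/\pi$ for $0<\theta<2\pi$. Put
$$\varphi(x,y)=\sum_{j=1}^r\psi(\lambda_j),\qquad \iota(x,y,z)=\varphi(x,y)+\varphi(y,z)+\varphi(z,x).$$

**Proposition IV.2.** *The function $\iota$ is integer valued and $G$-invariant. On $T^3$ it is given by*
$$\iota\Big(\sum\xi_jc_j,\ \sum\eta_jc_j,\ \sum\zeta_jc_j\Big)=\sum_jo(\xi_j,\eta_j,\zeta_j). \tag{4.1}$$

**Proof.** Since $\exp(-2\pi i\psi(\lambda))=\lambda^2$, we have
$$\exp\big(-2\pi i\varphi(x,y)\big)=(\det y/\det x)^2 .$$
Multiplying over the three pairs gives $\exp(-2\pi i\,\iota)=1$, so $\iota$ is an integer.

Fix $x,y\in S$. Because $\rho$ is invariant, the multiplicity $\mu=r-\rho(x,y)$ of the root $1$ of $q_{gx,gy}$ does not depend on $g\in G$. Hence $q_{gx,gy}(\lambda)/(\lambda-1)^\mu$ is a continuous family of monic polynomials whose roots lie in $\mathbb T\setminus\{1\}$. On that set $\psi$ is continuous, so continuity of roots shows that $g\mapsto\varphi(gx,gy)$ is continuous. Thus $g\mapsto\iota(gx,gy,gz)$ is a continuous integer valued function on the connected group $G$, and is constant.

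For (4.1) we have to check that
$$\psi(\eta/\xi)+\psi(\zeta/\eta)+\psi(\xi/\zeta)=o(\xi,\eta,\zeta).$$
If two of the points coincide, this follows from $\psi(\lambda^{-1})=-\psi(\lambda)$. Otherwise the three arguments, taken in $(0,2\pi)$, add up to $2\pi$ in the counterclockwise case and to $4\pi$ in the clockwise case. The left side is then $3-2=1$, respectively $3-4=-1$. ∎

## V. The classification of triples

In this section we reduce triples in $T$ to standard form and recover the standard form from the invariants. The group $\operatorname{PSU}_{1,1}$ is transitive on the points of $\mathbb T$, on pairs of distinct points, and on triples of distinct points with a given orientation. So every element of $\mathbb T^3$ is conjugate to one of
$$\tau_1=(1,1,1),\qquad \tau_2=(1,1,-1),\qquad \tau_3=(1,-1,-1),$$
$$\tau_4=(1,-1,1),\qquad \tau_5=(1,-1,-i),\qquad \tau_6=(1,-1,i).$$
Here $o(\tau_5)=1$ and $o(\tau_6)=-1$.

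**Definition V.1.** Let $N=(n_1,\dots,n_5)$ be integers with $0\le n_1\le\dots\le n_5\le r$, and set $n_0=0$, $n_6=r$. The *standard triple of type $N$* is the element of $T^3$ whose triple of $j$-th coordinates is $\tau_k$ for $n_{k-1}<j\le n_k$. We write $m_k=n_k-n_{k-1}$ for the number of occurrences of $\tau_k$. These are the triples of [CN06, Def. V.3].

**Theorem V.2.** *Every $G$-orbit in $S^3$ contains exactly one standard triple. In particular, there are $\binom{r+5}5$ orbits.*

**Proof.** *Existence.* By Theorem II.3 we may start with a triple in $T$. For $u=\sum u_jc_j\in E$, the maps $t_u$ and $st_us$ act on the points $\sum w_jc_j$ of $E+i\Omega$ by
$$w_j\mapsto w_j+u_j\qquad\text{and}\qquad w_j\mapsto\frac{w_j}{1-u_jw_j}.$$
These transformations generate $\operatorname{PSL}_2(\mathbb R)^r$. Conjugating by $p$ and passing to the boundary, we see that every element of $(\operatorname{PSU}_{1,1})^r$, acting on $T$, is the restriction of an element of $G$. We can thus turn each triple of coordinates into one of the $\tau_k$. A permutation of the frame, realized in $\operatorname{Aut}(E)_0$, puts them in the required order.

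*Uniqueness.* For a standard triple $(x_1,x_2,x_3)$, formulas (3.2) and (4.1) give
$$\begin{aligned}
\sigma(x_1,x_2,x_3)&=m_3+m_5+m_6,\\
\rho(x_1,x_2)&=\sigma(x_1,x_2,x_3)+m_4,\\
\rho(x_1,x_3)&=\sigma(x_1,x_2,x_3)+m_2,\\
\rho(x_2,x_3)&=m_2+m_4+m_5+m_6,\\
\iota(x_1,x_2,x_3)&=m_5-m_6 .
\end{aligned}$$
The left sides depend only on the orbit. The second and third equations determine $m_4$ and $m_2$, the last two then determine $m_5$ and $m_6$, and the first determines $m_3$. Finally $m_1$ is fixed by $\sum m_k=r$. Hence the orbit determines $N$. ∎

**Remark V.3.** If $\mathcal D$ is a reducible domain of tube type, then $G$, $S$ and $T$ are the products of the corresponding objects for the irreducible factors. So Theorem II.3 holds for every domain of tube type, and the orbits in $S^3$ are the products of the orbits described in Theorem V.2.

## VI. Interpretation in terms of faces

In [CN06] the orbits are labelled by the ranks of four faces of $\overline{\mathcal D}$ and by the Maslov index of [CØ01], [Cl04]. We now recover that form of the result.

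The latter index is $G$-invariant and is given on $T^3$ by the right side of (4.1) ([Cl04]). By Theorem II.3 and Proposition IV.2, it equals $\iota$.

For the faces we use their classical description ([Lo77, Th. 6.3]). For a tripotent $c$ with Peirce $0$-space $V_0(c)$, put $A_c=c+(\mathcal D\cap V_0(c))$. The sets $A_c$ are exactly the holomorphic arc-components of $\overline{\mathcal D}$, and also exactly the relative interiors of its faces. The *rank* of the face $\overline{A_c}$ is the rank of $c$. Since $G$ permutes the arc-components and preserves their dimensions $\delta(r-\operatorname{rank}c)$, it permutes the faces and preserves their ranks. The rank of the smallest face $\operatorname{Face}(X)$ containing a set $X\subseteq S$ is therefore $G$-invariant.

**Corollary VI.1.** *A triple $(x_1,x_2,x_3)\in S^3$ is determined up to conjugacy by its Maslov index $\iota$ and the numbers*
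$$r_0=\operatorname{rank}\operatorname{Face}(x_1,x_2,x_3),\qquad r_{kl}=\operatorname{rank}\operatorname{Face}(x_k,x_l)\quad(k<l).$$
*With $m=r+2r_0-r_{12}-r_{23}-r_{13}$, the integer values that occur are precisely those satisfying*
$$0\le r_0\le\min(r_{12},r_{23},r_{13}),\qquad |\iota|\le m,\qquad \iota\equiv m \pmod 2 .$$

**Proof.** Let $X\subseteq T$ be finite and non-empty, and let $I$ be the set of indices $j$ at which all points of $X$ have the same coordinate $\xi_j$. Then $c=\sum_{j\in I}\xi_jc_j$ is a tripotent of rank $|I|$. The barycentre of $X$ has the form $c+\sum_{j\notin I}b_jc_j$ with $|b_j|<1$, so it lies in $A_c$. A face contains $X$ if and only if it contains the barycentre. Hence $\operatorname{Face}(X)=\overline{A_c}$ has rank $|I|$.

For a standard triple we obtain
$$r_0=m_1,\qquad r_{12}=m_1+m_2,\qquad r_{23}=m_1+m_3,\qquad r_{13}=m_1+m_4,$$
and therefore $m=m_5+m_6$, while $\iota=m_5-m_6$. These equations determine $m_1,\dots,m_6$, and the stated conditions say exactly that the solution consists of non-negative integers. The corollary now follows from Theorem V.2. ∎
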